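\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\wq}{\widetilde{q}}
\newcommand{\gl}{\mathfrak{gl}}

\begin{document}

\title{Affine Laumon spaces and commuting nilpotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The product formula of Creutzig, Diaconescu and Ma for the Poincar\'e polynomials of affine Laumon spaces is given a short proof by linear algebra. Each space has the cohomology of a compact variety of commuting nilpotent matrices. That variety is divided into affine cells, whose coordinates are found by adding one generator at a time. The argument uses no fixed points, tangent weights or Morse theory.
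\end{abstract}

\tableofcontents

\section{Introduction}

Affine Laumon spaces parameterize framed parabolic sheaves on $\IP^1\times\IP^1$, or equivalently stable representations of the chain-saw quiver \cite{FR}. They describe instantons in the presence of a surface defect, and their cohomology is expected to be a module over a vertex algebra. Kanno and Tachikawa \cite{KT} compared their Euler characteristics with $\CW$-algebra characters. Creutzig, Diaconescu and Ma \cite{CDM} determined all their Betti numbers and matched the answer with a refined Verma character.

The computation in \cite{CDM} follows that of Nakajima and Yoshioka \cite{NY} for unramified instantons. It requires smoothness, the classification of torus fixed points, the arm and leg formula for the tangent character, and Morse theory. The Morse indices are then evaluated by counting boxes of colored Young diagrams subject to congruences. Torus actions also underlie the related results of Ellingsrud and Str{\o}mme \cite{ES} for Hilbert schemes and of Nakajima \cite{Nak12} for handsaw quivers. The present paper replaces all of these steps by a standard retraction and the solution of one linear equation.

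To state the result, fix $\ell\geq 2$ and a nonzero vector ${\bf r}=(r_0,\ldots,r_{\ell-1})$ of nonnegative integers. No ordering of the $r_a$ is assumed. Let $\CM({\bf r},{\bf n})$, ${\bf n}\in\IZ_{\geq0}^\ell$, be the affine Laumon spaces of type ${\bf r}$, and put
\[
Z_{\bf r}=\sum_{\bf n}P_y(\CM({\bf r},{\bf n}))\prod_{a=0}^{\ell-1}q_a^{n_a},
\qquad P_y(X)=\sum_i y^i\dim H^i(X,\mathbb{Q}).
\]
The subscripts of $r_a$ and $q_a$ are read modulo $\ell$. Set $\wq_a=y^{2r_a}q_a$ and $z=\wq_0\cdots\wq_{\ell-1}$.

\begin{theo}\label{main} (Theorem \ref{PPthm})
The integral cohomology of $\CM({\bf r},{\bf n})$ is free and vanishes in odd degrees, and
\begin{equation}\label{eq:main}
Z_{\bf r}=\prod_{a=0}^{\ell-1}\prod_{t=1}^{r_a}\prod_{k=1}^\infty
\bigg(\frac{1}{1-y^{-2t}z^k}\
\prod_{c=1}^{\ell-1}\frac{1}{1-y^{-2t}z^k(\wq_{a-c}\wq_{a-c-1}\cdots\wq_{a-\ell+1})^{-1}}\bigg).
\end{equation}
\end{theo}

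Formula \eqref{eq:main} is the main theorem of \cite{CDM}, numbered 1.1 and 3.3 there. In the printed statement the product over $c$ stands in front of both fractions. The first fraction is meant to occur only once, as the proof there and \cite[(1.3)]{CDM} show.

The proof has two steps. Section \ref{spaces} reduces the problem to a compact subvariety, whose points are graded modules over $\IC[[A_1,A_2]]$ with $r=\sum_a r_a$ chosen generators. Section \ref{genfun} filters each module by removing generators one at a time. Putting a generator back amounts to solving an equation $A_2g=b$, and the unknowns which are determined by this equation are visible in a monomial basis. This gives affine cells together with their dimensions, and $Z_{\bf r}$ becomes a product of geometric series. The alternative expression \cite[Proposition 3.4]{CDM} and the character identity \cite[Proposition 5.1]{CDM} then follow by reindexing, in Propositions \ref{uprop} and \ref{chprop}. The conjectures of \cite{CDM} on iterated $\CW$-algebras are not addressed.

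Both steps have precedents. The retraction is a standard device for quiver varieties \cite{Slo,Nak94}, and without the grading the compact subvariety is the punctual Quot scheme of the plane; see \cite{Moz}. The cells are Gr\"obner cells. In rank one such strata go back to Brian\c{c}on \cite{Bri} and Iarrobino \cite{Iar}, and Conca and Valla \cite{CV} parameterized them by Hilbert--Burch matrices. Ungraded cells in higher rank, for the same kind of monomial order as here, appear in Cherednik's work \cite{Che}. The induction is close in spirit to Lustig's count of ideals over a finite residue field \cite{Lus}, and to its extension to noncommutative rings by Lynch \cite{Lyn}, which remove one layer of an adic filtration at each step. The final summation is the summation over columns used in \cite{KT,CDM}. The contribution of this paper is the one-generator induction of Proposition \ref{cellprop} and the resulting proof of Theorem \ref{main}.

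\section{Affine Laumon spaces}\label{spaces}

This section recalls the quiver description of \cite{FR} and passes to a compact subvariety. All varieties are complex and reduced, and cohomology has integer coefficients.

\subsection{The chain-saw quiver}

Let $V$ and $W$ be $\IZ/\ell$-graded vector spaces with $\dim V_a=n_a$ and $\dim W_a=r_a$. The degree of a homogeneous vector will be called its color. Let $\CA$ be the affine variety of quadruples of linear maps
\[
A_1:V_a\to V_a,\qquad A_2:V_a\to V_{a-1},\qquad I:W_a\to V_a,\qquad J:V_a\to W_{a-1}
\]
satisfying $[A_1,A_2]+IJ=0$. The direction of $A_2$ agrees with the coloring rule of \cite[Section 2.2]{CDM}. A quadruple is stable if $I(W)$ generates $V$ under $A_1$ and $A_2$. The group $G=\prod_a GL(V_a)$ acts freely on the stable locus $\CA^s$, and
\[
\CM=\CM({\bf r},{\bf n})=\CA^s/G.
\]
This is a GIT quotient \cite{King}. Thus $\CA^s\to\CM$ is a principal $G$-bundle, and the natural map $\CM\to{\rm Spec}\,\IC[\CA]^G$ is projective. Nothing else about $\CM$ will be assumed.

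\subsection{The nilpotent locus}

Let $\CL=\CL({\bf r},{\bf n})\subset\CM$ be the locus where $J=0$ and $A_1,A_2$ are nilpotent. On this locus $A_1$ and $A_2$ commute.

\begin{lemm}\label{retract}
The variety $\CL$ is compact, and the restriction $H^*(\CM)\to H^*(\CL)$ is an isomorphism.
\end{lemm}

{\it Proof}. Let $s\in\IC^\times$ act on $\CA$, and hence on $\CM$, by multiplying all four maps by $s$. Choose homogeneous generators $f_i$ of the algebra $\IC[\CA]^G$, of degrees $d_i>0$. Then $\rho=\sum_i|f_i|^{1/d_i}$ is a proper continuous function on $\CM$, and $\rho(s\cdot p)=|s|\rho(p)$.

First, $\rho^{-1}(0)=\CL$. Indeed, where $\rho=0$, the invariants ${\rm tr}\,A_i^k$, $k\geq1$, vanish, and so does $JwI$ for every word $w$ in $A_1,A_2$. Hence the $A_i$ are nilpotent, and stability gives $J=0$. Conversely, at a point of $\CL$, choose a graded splitting $V=\bigoplus_{k\geq1}V^{(k)}$ of the filtration by the subspaces $(A_1,A_2)^{k-1}V$. The element of $G$ which acts by $s^k$ on $V^{(k)}$ takes $(A_1,A_2,I,0)$ to a quadruple tending to zero as $s\to0$. So all the $f_i$ vanish.

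It follows that $\CL$ is compact, and that the sets $\{\rho\leq\epsilon\}$, $\epsilon>0$, form a basis of its neighborhoods. Each of them is a deformation retract of $\CM$, by
\[
p\mapsto\big(\epsilon/\max(\epsilon,\rho(p))\big)^\tau\cdot p,\qquad 0\leq\tau\leq1.
\]
The cohomology of a compact subvariety is the direct limit of the cohomology of its neighborhoods, since it is a deformation retract of arbitrarily small ones. Therefore $H^*(\CL)=H^*(\CM)$.
\hfill$\Box$

\section{The generating function of Poincar\'e polynomials}\label{genfun}

The aim of this section is to divide $\CL$ into affine cells and to sum over them.

\subsection{The cells}

Choose a homogeneous basis of $W$, with colors ${\bf a}=(a(1),\ldots,a(r))$, and let $v_1,\ldots,v_r$ be its image under $I$. The points of $\bigsqcup_{\bf n}\CL({\bf r},{\bf n})$ are then the isomorphism classes of the following objects, which will be called {\it ${\bf a}$-modules}:
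\begin{itemize}
\item a finite dimensional $\IZ/\ell$-graded space $V$,
\item commuting nilpotent operators $A_1,A_2$ on $V$, of degrees $0$ and $-1$, and
\item vectors $v_k\in V_{a(k)}$, $1\leq k\leq r$, which generate $V$ under $A_1,A_2$.
\end{itemize}
Extend the sequences of vectors and colors to all $k\geq1$, and define a filtration, by
\[
v_{k+r}=A_2v_k,\qquad a(k+r)=a(k)-1,\qquad F^k=\sum_{j\geq k}\IC[A_1]\,v_j.
\]
Then $F^1=V$, $A_2F^k=F^{k+r}$, and $F^k=0$ for $k>r\dim V$. Put $\lambda_k=\dim F^k/F^{k+1}$. Since $v_k$ generates this quotient under the nilpotent operator $A_1$, one has $A_1^iv_k\in F^{k+1}$ exactly when $i\geq\lambda_k$. Hence
\begin{equation}\label{eq:basis}
\{A_1^iv_j\ |\ j\geq k,\ 0\leq i<\lambda_j\}\quad\text{is a homogeneous basis of }F^k.
\end{equation}
Moreover, $A_2$ maps $F^k/F^{k+1}$ onto $F^{k+r}/F^{k+r+1}$, so that
\begin{equation}\label{eq:shape}
\nu_k:=\lambda_k-\lambda_{k+r}\geq0\qquad\text{for all }k\geq1.
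\end{equation}

Any finitely supported sequence $\lambda$ of integers satisfying \eqref{eq:shape} will be called a {\it shape}. Let $C({\bf a},\lambda)$ be the set of isomorphism classes of ${\bf a}$-modules of shape $\lambda$. It lies in $\CL({\bf r},{\bf n})$, where $n_b=\sum_{a(k)=b}\lambda_k$. It is locally closed, because each $\dim F^k$ is the rank of a matrix with columns $A_1^iv_j$. Writing $A_1,A_2,v_1,\ldots,v_r$ in the basis \eqref{eq:basis} of $V$ identifies $C({\bf a},\lambda)$ with a variety of matrices.

\begin{prop}\label{cellprop}
For every ${\bf a}$ and every shape $\lambda$, the variety $C({\bf a},\lambda)$ is an affine space of dimension
\begin{equation}\label{eq:dim}
d({\bf a},\lambda)=\sum_{j\geq1}e_j\nu_j,\qquad e_j=\sharp\{1\leq k<j\ |\ a(k)=a(j)\}.
\end{equation}
\end{prop}

{\it Proof}. The proof is by induction on the largest $k$ with $\lambda_k\neq0$, for all ${\bf a}$ at once. For $\lambda=0$ the variety is a point. Otherwise set
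\[
{\bf a}'=(a(2),\ldots,a(r+1)),\qquad\lambda'=(\lambda_2,\lambda_3,\ldots).
\]
If $V$ is an ${\bf a}$-module of shape $\lambda$, then $V'=F^2$, with generators $v_2,\ldots,v_{r+1}$, is an ${\bf a}'$-module of shape $\lambda'$. The vectors and the filtration of $V'$ will keep the numbering that they have in $V$. The vector $g=A_1^{\lambda_1}v_1$ lies in $V'_{a(1)}$ and satisfies
\begin{equation}\label{eq:key}
A_2g=A_1^{\lambda_1}v_{r+1}.
\end{equation}

Conversely, take any ${\bf a}'$-module $V'$ of shape $\lambda'$ and any solution $g\in V'_{a(1)}$ of \eqref{eq:key}. Form $V$ by adjoining to $V'$ new basis vectors $x_i$, $0\leq i<\lambda_1$, of color $a(1)$. Put $x_{\lambda_1}=g$ and $v_1=x_0$, and define
\[
A_1x_i=x_{i+1},\qquad A_2x_i=A_1^iv_{r+1},\qquad 0\leq i<\lambda_1.
\]
Equation \eqref{eq:key} says that the second rule also holds for $i=\lambda_1$. Hence $A_1$ and $A_2$ commute and $A_2v_1=v_{r+1}$, even if $\lambda_1=0$. Both operators are nilpotent on $V'$ and on $V/V'$. So $V$ is an ${\bf a}$-module with $F^2=V'$, and its shape is $\lambda$. The two constructions are mutually inverse, and both are polynomial in the matrix entries. Thus $C({\bf a},\lambda)$ is the variety of pairs $(V',g)$ satisfying \eqref{eq:key}.

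To solve this equation, let $S=\{j\geq2\ |\ a(j)=a(1)\}$ and write
\[
g=\sum_{j\in S}\ \sum_{0\leq i<\lambda_j}g_{j,i}\,A_1^iv_j.
\]
Both sides of \eqref{eq:key} have color $a(1)-1$ and lie in $F^{r+2}$. For the left side this is because $A_2F^2=F^{r+2}$, and for the right side because $\lambda_1\geq\lambda_{r+1}$. By \eqref{eq:basis}, the part of $F^{r+2}$ of that color has the basis
\[
A_1^iv_{j+r}=A_2(A_1^iv_j),\qquad j\in S,\quad 0\leq i<\lambda_{j+r}.
\]
Written in this basis, \eqref{eq:key} therefore expresses each $g_{j,i}$ with $i<\lambda_{j+r}$ as a polynomial in the matrix entries of $V'$ and the $g_{j,i}$ with $\lambda_{j+r}\leq i<\lambda_j$, and it imposes no other condition. Consequently
\[
C({\bf a},\lambda)\cong C({\bf a}',\lambda')\times\IC^{\sum_{j\in S}\nu_j}.
\]
The exponent is the contribution of $k=1$ to \eqref{eq:dim}, which is $d({\bf a},\lambda)-d({\bf a}',\lambda')$.
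\hfill$\Box$

\subsection{The generating function}

\begin{theo}\label{PPthm}
The cohomology of $\CM({\bf r},{\bf n})$ is free and vanishes in odd degrees, and
\begin{equation}\label{eq:hprod}
Z_{\bf r}=\prod_{a=0}^{\ell-1}\prod_{t=1}^{r_a}\prod_{h=1}^\infty
\frac{1}{1-y^{-2t}\,\wq_a\wq_{a-1}\cdots\wq_{a-h+1}}.
\end{equation}
Equivalently, identity \eqref{eq:main} holds.
\end{theo}

{\it Proof}. The functions $\dim F^k$ are lower semicontinuous on $\CL$, so the sets $\CL_s=\{\sum_k\dim F^k\leq s\}$ are closed. On $\CL_s\setminus\CL_{s-1}$ these functions have constant sum, so each of them is locally constant. By Proposition \ref{cellprop}, this difference is topologically a finite disjoint union of affine spaces. Induction on $s$, using the exact sequences
\[
\cdots\to H^i_c(\CL_s\setminus\CL_{s-1})\to H^i(\CL_s)\to H^i(\CL_{s-1})\to\cdots,
\]
shows that $H^*(\CL)$ is free, with one generator of degree $2d({\bf a},\lambda)$ for each cell. By Lemma \ref{retract} the same holds for $H^*(\CM)$. Hence
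\[
Z_{\bf r}=\sum_\lambda\ \prod_{j\geq1}y^{2e_j\nu_j}\,q_{a(j)}^{\lambda_j}.
\]

The $\nu_j$ range over all finitely supported sequences of nonnegative integers, and $\lambda_k=\nu_k+\nu_{k+r}+\cdots$. Write $j=\beta+(h-1)r$ with $1\leq\beta\leq r$ and $h\geq1$, and let $a=a(\beta)$. Then $\nu_j$ contributes to $\lambda_\beta,\lambda_{\beta+r},\ldots,\lambda_j$, whose colors are $a,a-1,\ldots,a-h+1$. The sum over $\nu_j$ gives the factor
\[
\big(1-y^{2e_j}q_aq_{a-1}\cdots q_{a-h+1}\big)^{-1}.
\]
For $p\geq0$, a color $b$ occurs $r_{b+p}$ times among the indices $pr+1,\ldots,pr+r$. Taking $b=a(j)=a-h+1$ and summing over $0\leq p<h$, one finds
\[
e_j=r_a+r_{a-1}+\cdots+r_{a-h+1}-t,\qquad t=\sharp\{\beta\leq\alpha\leq r\ |\ a(\alpha)=a\},
\]
where $t$ accounts for the indices from $j$ to $hr$. As $\beta$ runs through the indices of color $a$, the number $t$ runs through $1,\ldots,r_a$. This proves \eqref{eq:hprod}.

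Finally, any $\ell$ consecutive variables $\wq_b$ have product $z$. The terms $h=k\ell$ of \eqref{eq:hprod} therefore give the first fraction in \eqref{eq:main}, and the terms $h=(k-1)\ell+c$, $1\leq c\leq\ell-1$, give the second.
\hfill$\Box$

\medskip
For the alternative expression, put $u_\ell=1$ and $u_c=(\wq_{-c}\cdots\wq_{-\ell+1})^{-1}$ for $1\leq c\leq\ell-1$. For $1\leq a,c\leq\ell$ let
\[
E_{a,c}(t)=\prod_{k}\frac{1}{1-y^{-2t}z^ku_a^{-1}u_c},
\]
where the product is over $k\geq0$ if $a<c$, and over $k\geq1$ if $a\geq c$.

\begin{prop}\label{uprop}
One has
\begin{equation}\label{eq:uprod}
Z_{\bf r}=\prod_{a,c=1}^{\ell}\ \prod_{t=1}^{r_{\ell-a}}E_{a,c}(t).
\end{equation}
\end{prop}

{\it Proof}. Extend $u_c$ to all $c\geq1$ by the rule $u_{c+1}=\wq_{-c}u_c$, which already holds for $c<\ell$. Then $u_{c+\ell}=zu_c$. In \eqref{eq:hprod}, replace $a$ by $\ell-a$, where now $1\leq a\leq\ell$. The monomial $\wq_{-a}\cdots\wq_{-a-h+1}$ equals $u_a^{-1}u_{a+h}$. Writing $a+h=c+k\ell$ with $1\leq c\leq\ell$ turns it into $z^ku_a^{-1}u_c$, and the condition $h\geq1$ is the stated range of $k$.
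\hfill$\Box$

\medskip
Separating the terms with $a=c$, $a>c$ and $a<c$ in \eqref{eq:uprod} gives the three products in \cite[(1.3)]{CDM}.

\section{Comparison to refined characters}

This section recovers the character identity of \cite{CDM}. Suppose that $r_0\geq\cdots\geq r_{\ell-1}\geq1$ and put $p_a=r_{\ell-a}$, $1\leq a\leq\ell$. Let $s_1<\cdots<s_L$ be the distinct values of the $p_a$, with multiplicities $m_1,\ldots,m_L$. Let $f\in\gl_r$ be nilpotent, with Jordan blocks of sizes $p_1,\ldots,p_\ell$.

The two characters to be compared with $Z_{\bf r}$ are taken, with their normalization, from \cite[Section 4.9]{CDM}. In the present notation the refined universal Verma character of the $\CW$-algebra is
\begin{equation}\label{eq:chW}
{\rm ch}^V_{\rm ref}[\CW^k(\gl_r,f)]=\prod_{a,c=1}^\ell\ \prod_{\max(0,\,p_a-p_c)<t\leq p_a}E_{a,c}(t).
\end{equation}
The range of $t$ has a simple meaning. By \cite{KW}, the $\CW$-algebra has one free generator of conformal weight $(D+1)/2$ for each $D$-dimensional irreducible $\mathfrak{sl}_2$-summand of $\gl_r$. The block $\IC^{p_a}\otimes\IC^{p_c}$ gives the weights $(p_a+p_c)/2-i$, $0\leq i<\min(p_a,p_c)$. The conformal vector used for the filtration shifts them by $(p_a-p_c)/2$, to $t=p_a-i$.

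For $i<j$, the commutative vertex algebra $B(m_i,m_j,s_j-s_i)$ is generated by the fields $\beta$ of $m_im_j(s_j-s_i)$ copies of the $\beta\gamma$-system. Its refined character is
\begin{equation}\label{eq:chB}
{\rm ch}_{\rm ref}[B(m_i,m_j,s_j-s_i)]=\prod_{a:\,p_a=s_j}\ \prod_{c:\,p_c=s_i}\ \prod_{t=1}^{p_a-p_c}E_{a,c}(t).
\end{equation}

\begin{prop}\label{chprop}
Under these assumptions,
\[
Z_{\bf r}={\rm ch}^V_{\rm ref}[\CW^k(\gl_r,f)]\prod_{1\leq i<j\leq L}{\rm ch}_{\rm ref}[B(m_i,m_j,s_j-s_i)].
\]
\end{prop}

{\it Proof}. For each pair $(a,c)$, split the range $1\leq t\leq p_a$ in \eqref{eq:uprod} at $\max(0,p_a-p_c)$. The upper parts give \eqref{eq:chW}. The lower part is empty unless $p_a>p_c$, and the nonempty lower parts give the products \eqref{eq:chB}.
\hfill$\Box$

\end{document}
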